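\documentclass{amsart}

\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\br}{\overline}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Homeo}{\mathcal H}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Non-removability of Sierpi\'nski spaces: an elementary proof]{An elementary proof of the non-removability of Sierpi\'nski spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ntalampekos and Wu showed that every Sierpi\'nski space $X\subset\Sph^n$, $n\geq 2$, is carried to a set of positive measure by a homeomorphism of $\Sph^n$ that is conformal off $X$. We give a short proof of their theorem. The argument is the same in all dimensions, allows wild boundary spheres, and uses no result from the topology of manifolds other than invariance of domain.
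\end{abstract}
\maketitle

\section{Introduction}

This note concerns removable sets for homeomorphisms of the sphere $\Sph^n$, $n\geq 2$. One calls a compact set $E\subset \Sph^n$ \emph{(quasi)conformally removable} when a homeomorphism of $\Sph^n$ can be (quasi)conformal off $E$ only by being (quasi)conformal on the whole sphere. Sufficient conditions for removability are given in \cite[Section 35]{Vaisala} and \cite{JonesSmirnov}, and the planar theory is surveyed in \cite{Younsi}.

To show that a set is not removable, one has to produce an exceptional homeomorphism. In the conformal problem for $n\geq3$ there is little freedom, since by Liouville's theorem the map must be a M\"obius transformation on each complementary component. Ntalampekos and Wu \cite{NW} constructed such maps for the following class of sets, which for $n=2$ consists of the Sierpi\'nski carpets. An \emph{$n$-cell} is a space homeomorphic to the closed unit ball of $\R^n$.

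\begin{definition}\label{def:space}
Let $n\geq 2$, and let $X\subset\Sph^n$ be a continuum with complementary components $U_0,U_1,U_2,\dots$. We call $X$ an \emph{$(n-1)$-dimensional Sierpi\'nski space} if
\begin{enumerate}[(1)]
\item each set $\Sph^n\setminus U_j$ is an $n$-cell,
\item the closures $\br{U_j}$ are pairwise disjoint,
\item the union of the sets $U_j$ is dense in $\Sph^n$, and
\item the diameters of the sets $U_j$ tend to $0$.
\end{enumerate}
\end{definition}

For $n\geq 3$ the spheres $\partial U_j$ may be wild, and the sets $\br{U_j}$ need not be cells. Our purpose is to give an elementary proof of the main result of \cite{NW}.

\begin{theorem}[Ntalampekos--Wu]\label{thm:main}
For every $n\geq2$ and every $(n-1)$-dimensional Sierpi\'nski space $X\subset\Sph^n$ there is a homeomorphism $f\colon\Sph^n\to\Sph^n$, conformal on $\Sph^n\setminus X$, such that $Y=f(X)$ is a Sierpi\'nski space of positive Lebesgue measure.
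\end{theorem}

The planar case was obtained earlier by Ntalampekos \cite{Nta:carpets}, who showed that $Y$ can then be any prescribed carpet. The proof in \cite{NW} adapts the subdivision method of Whyburn \cite{Whyburn} and Cannon \cite{Cannon}. It relies on the Annulus Theorem, on Cannon's re-embedding lemma, on the decomposition theorem for null sequences of flat cells, and on the approximation of cell-like maps by homeomorphisms; see \cite[Section 4]{NW}. The present proof needs neither these results nor any subdivision of $X$.

As in \cite{NW}, we obtain $f$ as a limit of homeomorphisms that shrink more and more of the components by similarities. The difference lies in how a homeomorphism $f$ is corrected on one more component $U$. If we place no restriction on the support, it is easy to write down a homeomorphism $F$ such that $f\circ F$ is a similarity on $\br U$ and $F(\br U)\subset\br U$. By condition (1), the exterior of $U$ is fibered by rays. Conjugating $F$ by a map that slides points along these rays does not change $F$ on $\br U$, but it confines the support of $F$ to a thin neighborhood of $\br U$. The sliding can be chosen so that the other components stay small.

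Two classical ideas enter here. Compressing the support of a homeomorphism by conjugation is familiar from the Alexander trick and from the theory of stable homeomorphisms \cite{BrownGluck}. Treating the finitely many large members of a null sequence at each stage, and protecting the small ones by levels of which each crosses at most one, is the shrinking method of Bing \cite{Bing} and Bean \cite{Bean}; see also \cite[Section 8]{Daverman} and \cite[Section 2]{Edwards}. What we add is their combination in Lemma \ref{lemma:key}, which needs a product structure only on the outside of $U$.

The construction also recovers the following consequence from \cite{NW}.

\begin{corollary}\label{cor:nonremovable}
No $(n-1)$-dimensional Sierpi\'nski space in $\Sph^n$, $n\geq2$, is conformally or quasiconformally removable.
\end{corollary}

For $n=2$, Ntalampekos \cite[Theorem 1.9]{Nta:CNED} has recently derived the corollary in another way, from a characterization of planar removable sets that depends on results announced by OpenAI. That argument is specific to the plane and does not address the measure of the image.

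In Section \ref{section:main} we deduce Theorem \ref{thm:main} and Corollary \ref{cor:nonremovable} from Lemma \ref{lemma:key}, and in Section \ref{section:key} we prove that lemma. The product structure that it uses is justified in Section \ref{section:facts}.

\section{Proof of the main result}\label{section:main}

Let $X$ be as in Definition \ref{def:space}. Identify $\Sph^n$ conformally with $\R^n\cup\{\infty\}$ so that $\infty\in U_0$, and set
\[
\Omega=\Sph^n\setminus\br{U_0},\qquad K_j=\br{U_j}\quad\text{for } j\in\N=\{1,2,\dots\}.
\]
Then $\Omega$ is a bounded open subset of $\R^n$, the $K_j$ are pairwise disjoint compact subsets of $\Omega$, and their Euclidean diameters $\diam K_j$ tend to $0$.

Let $\Homeo$ be the group of homeomorphisms of $\R^n$ that are the identity outside $\Omega$. Each $f\in\Homeo$ maps $\Omega$ onto itself and is uniformly continuous, so $\diam f(K_j)\to0$. A \emph{homothety of ratio} $\mu>0$ is a map of the form $x\mapsto \mu x+b$.

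The whole construction consists of repeating the following step.

\begin{lemma}\label{lemma:key}
Let $f\in\Homeo$, $i\in\N$ and $\lambda,\varepsilon>0$, and let $V$ be an open set with $K_i\subset V\subset\Omega$. Then there is a map $g\in\Homeo$ such that
\begin{enumerate}[\upshape(a)]
\item $g=f$ outside $V$,
\item $g|_{K_i}$ is a homothety of ratio at most $\lambda$, and
\item for each $j\neq i$, either $g=f$ on $K_j$ or $\diam g(K_j)<\varepsilon$.
\end{enumerate}
\end{lemma}

We postpone the proof to Section \ref{section:key} and first carry out the iteration.

\begin{prop}\label{prop:all}
Given positive numbers $\lambda_j$, $j\in\N$, there is a map $f\in\Homeo$ whose restriction to each $K_j$ is a homothety of ratio at most $\lambda_j$.
\end{prop}

\begin{proof}
Put $\varepsilon_k=2^{1-k}\diam\Omega$. We construct maps $f_k\in\Homeo$ and finite sets $J_0\subset J_1\subset\dots\subset\N$ such that
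\begin{enumerate}[(i)]
\item if $j\in J_k$, then $f_k|_{K_j}$ is a homothety of ratio at most $\lambda_j$;
\item if $j\notin J_k$, then $\diam K_j<\varepsilon_k$ and $\diam f_k(K_j)<\varepsilon_k$.
\end{enumerate}
Start with $f_0=\mathrm{id}$ and $J_0=\emptyset$. Given $f_k$ and $J_k$, let $I$ be the finite set of indices $i\notin J_k$ for which $K_i$ or $f_k(K_i)$ has diameter at least $\varepsilon_{k+1}$, and put $J_{k+1}=J_k\cup I$. By (ii), the sets $K_i$, $i\in I$, have pairwise disjoint open neighborhoods $V_i\subset\Omega\setminus\bigcup_{j\in J_k}K_j$ with
\[
\diam V_i<\varepsilon_k\quad\text{and}\quad \diam f_k(V_i)<\varepsilon_k.
\]
Beginning with $f_k$, apply Lemma \ref{lemma:key} successively for each $i\in I$, with $V=V_i$, $\lambda=\lambda_i$ and $\varepsilon=\varepsilon_{k+1}$. Call the resulting map $f_{k+1}$. It satisfies (i) by (a) and (b). It satisfies (ii) because for $j\notin J_{k+1}$ both $K_j$ and $f_k(K_j)$ have diameter less than $\varepsilon_{k+1}$, and by (c) each application of the lemma preserves this bound for the image of $K_j$. This completes the inductive step.

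Two bijections that agree outside a set give that set the same image. Hence $f_{k+1}(V_i)=f_k(V_i)$ for each $i\in I$. As $f_{k+1}=f_k$ outside these sets, we obtain
\[
\sup_{\R^n}|f_{k+1}-f_k|\leq\varepsilon_k\quad\text{and}\quad \sup_{\R^n}|f_{k+1}^{-1}-f_k^{-1}|\leq\varepsilon_k .
\]
Thus $f_k$ and $f_k^{-1}$ converge uniformly to continuous maps, which are inverse to each other. In particular, $f=\lim f_k$ belongs to $\Homeo$. Since $\diam K_j>0$, condition (ii) shows that each $j$ lies in some $J_k$. No later step changes the map on $K_j$, so $f=f_k$ on $K_j$, and (i) gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\lambda\in(0,1)$, apply Proposition \ref{prop:all} with $\lambda_j=\lambda$ for all $j$, and set $f(\infty)=\infty$. Then $f$ is a homeomorphism of $\Sph^n$ that is the identity on $U_0$ and a homothety on every other $U_j$. So it is conformal on $\Sph^n\setminus X$. Homeomorphisms of $\Sph^n$ preserve the conditions in Definition \ref{def:space}, and therefore $Y=f(X)$ is a Sierpi\'nski space. Finally, $\Omega\setminus Y=\bigcup_{j\geq1}f(U_j)$. Writing $|\cdot|$ for Lebesgue measure, we get
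\[
|Y|\geq|\Omega|-\sum_{j\geq1}|f(U_j)|\geq|\Omega|-\lambda^n\sum_{j\geq1}|U_j|\geq(1-\lambda^n)|\Omega|>0. \qedhere
\]
\end{proof}

One can also bring the spherical measure of $Y$ as close as desired to that of $\Sph^n$, as noted in \cite{NW}. It suffices to follow $f$ by a M\"obius map under which $\Omega$ has almost full measure, and then to take $\lambda$ small.

\begin{proof}[Proof of Corollary \ref{cor:nonremovable}]
Following \cite{NW}, we shrink the components very rapidly. Let $r_j=\diam K_j$, and apply Proposition \ref{prop:all} with $\lambda_j=r_j^{\,j}$. As before, $f$ extends to a homeomorphism of $\Sph^n$ that is conformal off $X$.

Quasiconformal maps of $\R^n$ have quasiconformal inverses and are H\"older continuous on compact sets \cite[Theorem III.1.11]{Rickman}. So if $f$ were quasiconformal, there would be constants $C,\alpha>0$ with
\[
r_j\leq C\,(\diam f(K_j))^\alpha\leq C\,r_j^{\,\alpha(j+1)}\quad\text{for all } j\in\N.
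\]
This is impossible, since $0<r_j\to0$. Hence $f$ is neither quasiconformal nor conformal on $\Sph^n$.
\end{proof}

\section{Proof of Lemma \ref{lemma:key}}\label{section:key}

We begin with a statement on the real line. It supplies the amount by which points will slide along the rays.

\begin{lemma}\label{lemma:stairs}
Let $\{A_j\}$ be a sequence of non-empty compact subsets of $(0,\infty)$ with $\diam A_j\to0$, and let $\tau,\eta>0$. There is a continuous non-decreasing function $\sigma\colon[0,\infty)\to[0,1]$ such that $\sigma(0)=0$, $\sigma=1$ on $[\tau,\infty)$, and $\diam\sigma(A_j)<\eta$ for all $j$.
\end{lemma}

\begin{proof}
We may replace each $A_j$ by the interval $[\min A_j,\max A_j]$. Given $s>0$, choose $s'\in(0,s/2)$ to the left of the finitely many $A_j$ of length at least $s/2$. Then no $A_j$ contains both $s'$ and $s$. Fix an integer $m>2/\eta$. Repeating this choice $m$ times, we find points $\tau=s_0>s_1>\dots>s_m>0$ of which each $A_j$ contains at most one.

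Let $\sigma(s_l)=1-l/m$, interpolate linearly between consecutive points, and let $\sigma$ be constant on $[0,s_m]$ and on $[s_0,\infty)$. The points $s_l$ cut $[0,\infty)$ into intervals on each of which $\sigma$ increases by at most $1/m$. Each $A_j$ is covered by two adjacent intervals of this partition, so $\diam\sigma(A_j)\leq 2/m<\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:key}]
Write $U=U_i$ and $K=K_i$.

\smallskip
\emph{Step 1: A correction with large support.}
Pick $a\in f(U)$. Choose $0<\mu<\min\{\lambda,1\}$ so small that the homothety $x\mapsto a+\mu(x-a)$ maps $K$ into the open set $f(U)$. Let $S$ be a homeomorphism of $\R^n$ that equals this homothety on a ball $B(a,R)\supset K$ and is the identity outside $B(a,2R)$; it is obtained by interpolating linearly along the rays from $a$. Then $F=f^{-1}\circ S$ is the identity outside a bounded set, and
\begin{equation}\label{eq:F}
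F(K)\subset K .
\end{equation}

\smallskip
\emph{Step 2: Coordinates outside $U$.}
By Lemma \ref{lemma:product}, there is a homeomorphism $\Phi\colon\partial U\times[0,\infty)\to\R^n\setminus U$ with $\Phi(\xi,0)=\xi$. Define continuous maps $p\colon\R^n\to K$ and $t\colon\R^n\to[0,\infty)$ by
\[
(p(x),t(x))=\begin{cases}(x,0),& x\in K,\\ \Phi^{-1}(x),& x\in\R^n\setminus U.\end{cases}
\]
The sets $\{t\leq s\}$ are compact and decrease to $K=\{t=0\}$ as $s\to0$. After rescaling the second variable of $\Phi$, we may assume that $t\leq1$ on $\Omega$ and that $F$ is the identity on $\{t>1\}$. Then the compact set $Q=\{t\leq2\}$ satisfies $F(Q)=Q$.

Since $(p,t)$ is continuous and injective,
\[
d(x,y)=|p(x)-p(y)|+|t(x)-t(y)|
\]
is a metric on $\R^n$ that induces the usual topology on $Q$. We write $\diam_d$ for diameters in this metric. By uniform continuity on $Q$, we have $\diam_dK_j\to0$, and we can choose first $\delta>0$ and then $\eta>0$ so that for all $E\subset Q$,
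\begin{align}
\diam_dE<\delta\ &\Longrightarrow\ \diam f(E)<\varepsilon,\label{eq:delta}\\
\diam_dE<2\eta\ &\Longrightarrow\ \diam_dF(E)<\delta.\label{eq:eta}
\end{align}
Finally, choose $\tau>0$ so small that $\{t\leq\tau\}$ is contained in $V$ and misses the finitely many sets $K_j$, $j\neq i$, with $\diam_dK_j\geq\eta$.

\smallskip
\emph{Step 3: Conjugation.}
The sets $A_j=t(K_j)$, $j\neq i$, are compact subsets of $(0,\infty)$ whose diameters tend to $0$. Let $\sigma$ be the function that Lemma \ref{lemma:stairs} gives for these sets and the numbers $\tau,\eta$. Since $s\mapsto s+\sigma(s)$ is a homeomorphism of $[0,\infty)$, the formulas
\[
T|_K=\mathrm{id},\qquad T(\Phi(\xi,s))=\Phi(\xi,s+\sigma(s))
\]
define a homeomorphism $T$ of $\R^n$. We have $p\circ T=p$ and $t\circ T=t+\sigma\circ t$. It follows that $T(\Omega)\subset Q$ and $T^{-1}(Q)\subset Q$. Because $\sigma$ is non-decreasing, it also follows that
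\begin{equation}\label{eq:T}
d(T(x),T(y))=d(x,y)+|\sigma(t(x))-\sigma(t(y))|\quad\text{for all }x,y\in\R^n.
\end{equation}
In particular, $T^{-1}$ does not increase $d$-distances. We claim that the homeomorphism
\[
g=f\circ T^{-1}\circ F\circ T
\]
has the required properties.

(a) If $t(x)>\tau$, then $t(T(x))=t(x)+1>1$. So $F$ fixes $T(x)$, and $g(x)=f(x)$. As $\{t\leq\tau\}\subset V\subset\Omega$, this proves (a) and shows that $g\in\Homeo$.

(b) If $x\in K$, then $T$ fixes $x$, and by \eqref{eq:F} it also fixes $F(x)$. Hence $g(x)=f(F(x))=S(x)=a+\mu(x-a)$.

(c) Let $j\neq i$. If $K_j$ misses $\{t\leq\tau\}$, then $g=f$ on $K_j$, as we saw in (a). Otherwise $\diam_dK_j<\eta$ by the choice of $\tau$, and \eqref{eq:T} gives
\[
\diam_dT(K_j)\leq\diam_dK_j+\diam\sigma(A_j)<2\eta .
\]
By \eqref{eq:eta}, the set $F(T(K_j))\subset Q$ has $d$-diameter less than $\delta$. So does its image under $T^{-1}$, which again lies in $Q$. Now \eqref{eq:delta} yields $\diam g(K_j)<\varepsilon$.
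\end{proof}

\section{Topological facts}\label{section:facts}

It remains to justify the coordinates in Step 2. For this we need one classical theorem. Since it is a local statement, it also applies with $\Sph^n$ in place of either copy of $\R^n$.

\begin{theorem}[Invariance of domain, {\cite[Theorem 2B.3]{Hatcher}}]\label{thm:invariance}
If $W\subset\R^n$ is open and $\varphi\colon W\to\R^n$ is continuous and injective, then $\varphi(W)$ is open.
\end{theorem}

\begin{lemma}\label{lemma:product}
Let $U\subset\R^n$ be a bounded open set such that $\Sph^n\setminus U$ is an $n$-cell. Then there is a homeomorphism $\Phi\colon\partial U\times[0,\infty)\to\R^n\setminus U$ with $\Phi(\xi,0)=\xi$ for all $\xi\in\partial U$.
\end{lemma}

\begin{proof}
Let $\B^n$ be the open unit ball, and let $\varphi\colon\br{\B^n}\to\Sph^n\setminus U$ be a homeomorphism. By Theorem \ref{thm:invariance}, the set $\varphi(\B^n)$ is open in $\Sph^n$, so it lies in $\Sph^n\setminus\br U$. Likewise $\varphi^{-1}(\Sph^n\setminus\br U)$ is open in $\R^n$, so it lies in $\B^n$. Therefore $\varphi(\partial\B^n)=\partial U$ and $\varphi^{-1}(\infty)\in\B^n$. Precomposing $\varphi$ with a M\"obius transformation of the ball, we arrange that $\varphi(0)=\infty$. Then
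\[
\Phi(\xi,s)=\varphi\left(\frac{\varphi^{-1}(\xi)}{1+s}\right)
\]
is the required map.
\end{proof}

\begin{thebibliography}{Nta26}

\bibitem[Bea67]{Bean}
R.~J. Bean, \emph{Decompositions of $E^3$ with a null sequence of starlike equivalent non-degenerate elements are $E^3$}, Illinois J. Math. \textbf{11} (1967), 21--23.

\bibitem[Bin57]{Bing}
R.~H. Bing, \emph{Upper semicontinuous decompositions of $E^3$}, Ann. of Math. (2) \textbf{65} (1957), 363--374.

\bibitem[BG64]{BrownGluck}
M. Brown and H. Gluck, \emph{Stable structures on manifolds. I. Homeomorphisms of $S^n$}, Ann. of Math. (2) \textbf{79} (1964), 1--17.

\bibitem[Can73]{Cannon}
J.~W. Cannon, \emph{A positional characterization of the $(n-1)$-dimensional Sierpi\'nski curve in $S^n$ $(n\neq4)$}, Fund. Math. \textbf{79} (1973), 107--112.

\bibitem[Dav86]{Daverman}
R.~J. Daverman, \emph{Decompositions of manifolds}, Academic Press, Orlando, FL, 1986.

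\bibitem[Edw77]{Edwards}
R.~D. Edwards, \emph{Approximating certain cell-like maps by homeomorphisms}, manuscript (1977), arXiv:1607.08270.

\bibitem[Hat02]{Hatcher}
A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, Cambridge, 2002.

\bibitem[JS00]{JonesSmirnov}
P.~W. Jones and S.~K. Smirnov, \emph{Removability theorems for Sobolev functions and quasiconformal maps}, Ark. Mat. \textbf{38} (2000), 263--279.

\bibitem[Nta21]{Nta:carpets}
D. Ntalampekos, \emph{Non-removability of Sierpi\'nski carpets}, Indiana Univ. Math. J. \textbf{70} (2021), 847--854.

\bibitem[Nta26]{Nta:CNED}
D. Ntalampekos, \emph{CNED sets and Sobolev removability}, preprint (2026), arXiv:2612.05424.

\bibitem[NW20]{NW}
D. Ntalampekos and J.-M. Wu, \emph{Non-removability of Sierpi\'nski spaces}, Proc. Amer. Math. Soc. \textbf{148} (2020), 203--212; arXiv:1812.09246.

\bibitem[Ric93]{Rickman}
S. Rickman, \emph{Quasiregular mappings}, Springer-Verlag, Berlin, 1993.

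\bibitem[V\"ai71]{Vaisala}
J. V\"ais\"al\"a, \emph{Lectures on $n$-dimensional quasiconformal mappings}, Lecture Notes in Mathematics, vol.~229, Springer-Verlag, Berlin, 1971.

\bibitem[Why58]{Whyburn}
G.~T. Whyburn, \emph{Topological characterization of the Sierpi\'nski curve}, Fund. Math. \textbf{45} (1958), 320--324.

\bibitem[You15]{Younsi}
M. Younsi, \emph{On removable sets for holomorphic functions}, EMS Surv. Math. Sci. \textbf{2} (2015), 219--254.

\end{thebibliography}

\end{document}
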